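\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.8cm,footskip=1cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\one}{\mathds{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\Wulff}{\mathscr{W}}
\newcommand{\betac}{\beta_{\mathrm c}}
\newcommand{\betasat}{\beta_{\mathrm{sat}}}
\newcommand{\betahat}{\hat{\beta}_{\mathrm{sat}}}
\newcommand{\trn}{\langle\sigma_0;\sigma_x\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
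\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Short proofs of saturation for the Ising model]{Short proofs of saturation results for the Ising model with infinite-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this note, we give short proofs of the three theorems of Aoun and Khettabi on the Ising model with couplings $J_x=\psi(x)\sfe^{-\rho(x)}$, where $\rho$ is a norm and $\psi$ is subexponential. The first two state that, at the saturation point, the Laplace transform of the two-point function diverges and Ornstein--Zernike bounds hold on $\Z$. We deduce both from one average of the Simon--Lieb inequality. The third states that the inverse correlation length equals $\rho$ at low temperatures. Here we replace random currents by two independent copies of the spins, which gives a proof of about one page, valid in every dimension $d\geq2$. We also find the exact condition under which the truncated two-point function is then comparable to $J$.
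\end{abstract}

\maketitle

\section{Introduction}

This note is about the decay of correlations in the Ising model on $\Zd$ with couplings $J_x=\psi(x)\sfe^{-\rho(x)}$. The inverse correlation length $\nu_\beta(s)$ in a direction $s$ never exceeds $\rho(s)$. Aoun, Ioffe, Ott and Velenik~\cite{AIOV} discovered that the two can be equal on a whole interval $(0,\betasat(s))$, a phenomenon called \emph{saturation}. Under suitable hypotheses, the two-point function is asymptotic to a multiple of $J$ on this interval~\cite{AOV23}, and has \emph{Ornstein--Zernike} asymptotics between $\betasat(s)$ and the critical point~\cite{AOV24}. Aoun and Khettabi~\cite{AK} then showed that its Laplace transform diverges at $\betasat(s)$, that Ornstein--Zernike bounds hold at this point when $d=1$, and that saturation occurs again at low temperatures when $d\geq2$. We reprove these three theorems.

At the saturation point, our argument is a shortening of the one in~\cite{AK}, which adapts the finite-size criterion of~\cite{Simon,Lieb,DCT}. We average the Simon--Lieb inequality over boxes before iterating it. This gives one explicit inequality containing all the cases of the first theorem. It needs neither an auxiliary transition point nor the identification of $\betasat$ obtained in~\cite{AOV23}. The result on $\Z$ then follows from Schnirelmann's theorem on sets of positive density.

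The main simplification concerns low temperatures, which take the longest proof in~\cite{AK}. We keep the plan of that proof: decompose into nearest-neighbour clusters joined by jumps, and compare with a killed random walk. In~\cite{AK} this is done for random currents. It involves rerouting a path inside each cluster, building dual paths with a positive density of open edges, and distinguishing cases, and it is written out for $d=2$. We use instead the set $D$ where two independent spin configurations differ. Given $D$, the spins in $D$ form a free Ising model, so the Simon--Lieb inequality produces the jumps. The interaction across the boundary of $D$ cancels, so the first Griffiths inequality gives a Peierls bound, whatever the range of $J$. Distinct components of $D$ have disjoint boundaries, so this bound factorises. No path inside a cluster has to be constructed.

Duplicated spins are a classical device~\cite{Lebowitz,Percus}, and so is the use of disagreement sets to bound covariances; see~\cite{BM}, and~\cite{GHM} for the nearest-neighbour model at low temperatures. For power-law couplings, a bound of the truncated two-point function by $J$ was recently obtained in~\cite{ABMRW} by a multiscale cluster expansion. Our argument gives that bound too (Remark~\ref{rem:power}).

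One assertion of~\cite{AK} needs a correction. (We refer throughout to the arXiv version of February 2023.) The low-temperature bound $\langle\sigma_0;\sigma_{ns}\rangle_\beta\leq CJ_{ns}$ is stated there with no regularity assumption on $\psi$, and it is false in that generality. We prove it in exactly the cases where it is true. These include polynomial and stretched exponential $\psi$.

\section{Models and notations}

\subsection{Graphs}
An edge is any pair of distinct points of $\Zd$. It is \emph{short} if its endpoints are nearest neighbours. The words \emph{connected} and \emph{component} always refer to short edges. We write $\Lambda_n=\{-n,\dots,n\}^d$, and we read a point such as $ns\in\R^d$ as a closest lattice point. Convolution on $\Zd$ is denoted by $*$, with $f^{*0}=\one_{\{0\}}$. The constants $c,C>0$ may depend on the model and on $\beta$.

Let $d\geq2$. The \emph{contour} of a finite connected set $A$ is the set of short edges joining $A$ to the infinite component of $\Zd\setminus A$. We say that it \emph{surrounds} the points of $A$. We use the usual count from the Peierls argument (see~\cite{LM,BB}): for some $\kappa=\kappa(d)$, at most $\kappa^\ell$ contours with $\ell$ edges surround a given point. Moreover,
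\begin{equation}\label{eq:size}
\text{a contour surrounding $u$ and $v$ has at least $1+\norm{u-v}_1$ edges.}
\end{equation}
Indeed, $A$ meets at least $1+|u_i-v_i|$ lattice hyperplanes orthogonal to $e_i$. In each of them, a point of $A$ with maximal $(i+1)$-th coordinate (indices modulo $d$) gives an edge of the contour parallel to $e_{i+1}$. As $i$ and the hyperplane vary, these edges are distinct.

\subsection{Interaction}
The couplings are $J_{u,v}=J_{v-u}$, where $J_0=0$ and $J_x=J_{-x}=\psi(x)\sfe^{-\rho(x)}\geq0$. Here $\rho$ is a norm on $\R^d$ and $\log\psi(x)/\norm{x}\to0$ as $\norm{x}\to\infty$. In particular, $J_x>0$ for all but finitely many $x$. We set $\bar J=\sum_xJ_x$, and we let $J_*$ be the smallest coupling of a short edge. The Green function of the \emph{killed random walk} is
\[
W_\lambda=\sum_{k\geq0}\lambda^kJ^{*k}.
\]

\subsection{Ising model}
For a finite $V\subset\Zd$, let $\langle\cdot\rangle_{V,\beta}$ be the expectation for the measure on $\{-1,1\}^V$ with weights $\exp(\beta\sum_{\{u,v\}\subset V}J_{u,v}\sigma_u\sigma_v)$. For $\langle\cdot\rangle^+_{V,\beta}$, we fix $\sigma=1$ outside $V$ and sum over all edges meeting $V$. We put
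\[
G_{\beta,n}(x)=\one_{\Lambda_n}(x)\langle\sigma_0\sigma_x\rangle_{\Lambda_n,\beta},\qquad G_\beta=\lim_{n\to\infty}G_{\beta,n}.
\]
Let $\trn_\beta$ be the covariance of $\sigma_0$ and $\sigma_x$ in the limit of $\langle\cdot\rangle^+_{\Lambda_n,\beta}$, and for $s\in\bbS^{d-1}$ let
\[
\nu_\beta(s)=-\lim_{n\to\infty}\frac1n\log\langle\sigma_0;\sigma_{ns}\rangle_\beta .
\]
Below the critical point $\betac$ one has $\trn_\beta=G_\beta(x)$, and above it $\sum_xG_\beta(x)=\infty$. Also, $\betac=\infty$ exactly when $d=1$. We refer to~\cite{FV,DCT} for background. We need two correlation inequalities.

\smallskip
\emph{Griffiths inequalities.} For nonnegative couplings and either boundary condition, the expectation of a product of spins is nonnegative and nondecreasing in the couplings, and any two such products are nonnegatively correlated. In particular, $G_{\beta,n}$ increases with $n$ and $\beta$, and
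\begin{equation}\label{eq:griffiths}
\langle\sigma_u\sigma_v\rangle_{V,\beta}\geq\tanh(\beta J_{u,v})\geq cJ_{u,v},\qquad G_\beta(x+y)\geq G_\beta(x)G_\beta(y).
\end{equation}

\emph{Simon--Lieb inequality}~\cite{Simon,Lieb,DCT}. If $S\subset V$ are finite, $y\in S$ and $z\in V\setminus S$, then
\begin{equation}\label{eq:SL}
\langle\sigma_y\sigma_z\rangle_{V,\beta}\leq\sum_{u\in S}\sum_{v\in V\setminus S}\langle\sigma_y\sigma_u\rangle_{S,\beta}\,\beta J_{u,v}\,\langle\sigma_v\sigma_z\rangle_{V,\beta}.
\end{equation}

\subsection{Saturation transition}
Let $\Wulff=\{t\in\R^d:t\cdot x\leq\rho(x)\text{ for all }x\}$. A vector $t\in\Wulff$ is \emph{dual} to $s$ if $t\cdot s=\rho(s)$. We also use the truncated couplings
\[
J^{(n)}_x=J_x\min(1,\norm{x}_\infty/n).
\]
The Laplace transform of $f\geq0$ is $\sum_x\sfe^{t\cdot x}f(x)$. It turns convolutions into products, and it is at least $\sum_xf(x)$ when $f$ is even. We denote the transforms of $J$, $J^{(n)}$, $G_\beta$ and $G_{\beta,n}$ by $\bbJ(t)$, $\bbJ_n(t)$, $\bbG_\beta(t)$ and $\bbG_{\beta,n}(t)$. The transition points are
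\[
\betasat(s)=\sup\{\beta\in[0,\betac]:\nu_\beta(s)=\rho(s)\},\qquad
\betahat(t)=\sup\{\beta\geq0:\bbG_\beta(t)<\infty\}.
\]
The first one is finite. For $d\geq2$ it is at most $\betac$. For $d=1$, pick $m\geq1$ with $J_m>0$; then~\eqref{eq:griffiths} gives $m\nu_\beta(1)\leq-\log\tanh(\beta J_m)$, which tends to $0$ as $\beta\to\infty$. Note also that $\betahat(t)>0$ implies $\bbJ(t)<\infty$, by~\eqref{eq:griffiths}.

\section{Main results and comments}

\begin{theorem}\label{thm:laplace}
Let $t\in\Wulff$ satisfy $\bbJ(t)<\infty$. Then $\betahat(t)>0$ and, for every finite $\beta\geq\betahat(t)$ and every $n\geq1$,
\begin{equation}\label{eq:main}
\beta\,\bbJ_n(t)\,\bbG_{\beta,n}(t)\geq1.
\end{equation}
Consequently, $\bbG_{\beta,n_k}(t)\geq k/\beta$ along some strictly increasing sequence $(n_k)$, and $\bbG_\beta(t)=\infty$. If $M:=\sum_x\norm{x}_\infty\psi(x)$ is finite, then $\bbG_{\beta,n}(t)\geq n/(\beta M)$ for all $n$.
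\end{theorem}

\begin{corollary}\label{cor:laplace}
If $M<\infty$, then $\betasat(s)>0$ and there is $c>0$ such that $\bbG_{\betasat(s),n}(t)\geq cn$ for all $n$ and all $t$ dual to $s$.
\end{corollary}

\begin{proof}
We have $\bbJ(t)\leq\sum_{x\neq0}\psi(x)<\infty$, so it is enough to check that $\betahat(t)\leq\betasat(s)$. Since $\sum_xG_\beta(x)\leq\bbG_\beta(t)$, we have $\betahat(t)\leq\betac$. For $0<\beta<\betahat(t)$, the bounds $cJ_x\leq G_\beta(x)\leq\bbG_\beta(t)\sfe^{-t\cdot x}$ then give $\nu_\beta(s)=\rho(s)$.
\end{proof}

These statements contain Theorem~3.1 and Corollary~3.2 of~\cite{AK}. The prefactors considered there for the linear bound all have $M<\infty$. The sums there involve the infinite-volume FK-Ising probability that $0$ is connected to $x$ inside $\Lambda_n$, which is at least $G_{\beta,n}(x)$ by comparison of boundary conditions.

The next result contains Theorem~3.4 of~\cite{AK}.

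\begin{theorem}\label{thm:OZ}
Let $d=1$ and $M<\infty$. There is $C_->0$ such that, for all $x\in\Z$,
\[
C_-\leq\sfe^{\rho(x)}G_{\betasat(1)}(x)\leq1.
\]
\end{theorem}

We turn to low temperatures and to Theorem~3.5 of~\cite{AK}. Given a direction $s$, consider the following property of the couplings:
\begin{equation}\label{eq:H}\tag{H}
\text{there are $\lambda,C>0$ such that $W_\lambda(ns)\leq CJ_{ns}$ whenever $J_{ns}>0$.}
\end{equation}

\begin{theorem}\label{thm:low}
Let $d\geq2$ and $J_*>0$. Suppose that $\bbJ(t)<\infty$ for some $t$ dual to $s\in\bbS^{d-1}$. There is $\beta_0<\infty$ such that, for every $\beta>\beta_0$:
\begin{enumerate}
\item $\nu_\beta(s)=\rho(s)$, and $\langle\sigma_0;\sigma_{ns}\rangle_\beta\geq C_-J_{ns}$ for some $C_->0$ and all $n$;
\item if~\eqref{eq:H} holds, then $\langle\sigma_0;\sigma_{ns}\rangle_\beta\leq C_+J_{ns}$ for some $C_+$, whenever $J_{ns}>0$.
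\end{enumerate}
\end{theorem}

In~\cite{AK}, an estimate of the form~\eqref{eq:H} is quoted from~\cite{AIOV} as a consequence of $\bbJ(t)<\infty$. The next proposition shows that~\eqref{eq:H} holds for the usual prefactors, that nothing is lost by assuming it, and that it is not automatic.

\begin{proposition}\label{prop:H}
Let $d\geq2$, and suppose that $\bbJ(t)<\infty$ for some $t$ dual to $s$.
\begin{enumerate}
\item[(a)] Property~\eqref{eq:H} holds if $\psi=\rho^{-\alpha}$ with $\alpha\geq0$, or $\psi=\sfe^{-\tilde c\rho^\eta}$ with $\tilde c>0$ and $\eta\in(0,1)$. More generally, it holds if $\psi=f\circ\rho$ off the origin, where $f>0$ is nonincreasing and, for some $K,\theta>0$,
\begin{gather*}
f(a)f(b)\leq Kf(a+b)f(b)^\theta\quad\text{for all }a\geq b>0,\\
\Xi:=\sum_{y\neq0}\psi(y)^\theta\sfe^{t\cdot y-\rho(y)}<\infty.
\end{gather*}
\item[(b)] If the upper bound in Theorem~\ref{thm:low} holds for one $\beta>0$, then~\eqref{eq:H} holds.
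\item[(c)] Property~\eqref{eq:H} fails for some summable $\psi>0$ having all the lattice symmetries.
\end{enumerate}
\end{proposition}

\subsection{Organisation of the paper}
Theorems~\ref{thm:laplace} and~\ref{thm:OZ} are proved in Section~\ref{sec:average}. Theorem~\ref{thm:low} and Proposition~\ref{prop:H} are proved in Section~\ref{sec:low}. The two sections can be read in either order.

\section{The averaging argument}\label{sec:average}

Both theorems rest on the following lemma.

\begin{lemma}\label{lem:average}
If $\beta\,\bbJ_n(t)\,\bbG_{\beta,n}(t)<1$ for some $n\geq1$, then $\bbG_\beta(t)<\infty$.
\end{lemma}

We first derive the theorems, and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
For $\beta>\betahat(t)$, inequality~\eqref{eq:main} is the contrapositive of Lemma~\ref{lem:average}. It extends to $\beta=\betahat(t)$ because the finite-volume quantity $\bbG_{\beta,n}(t)$ is continuous in $\beta$. This also rules out $\betahat(t)=0$. By dominated convergence $\bbJ_n(t)\to0$, so we can choose $(n_k)$ with $\bbJ_{n_k}(t)\leq1/k$. Finally, $\sfe^{t\cdot x}J_x\leq\psi(x)$ gives $\bbJ_n(t)\leq M/n$.
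\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:OZ}]
Put $g(x)=\sfe^{\rho(x)}G_{\betasat(1)}(x)$. This function is even and $g(0)=1$, so we may take $x\geq1$. For $\beta<\betasat(1)$ we have $\nu_\beta(1)\geq\rho(1)$ by monotonicity in $\beta$. Hence~\eqref{eq:griffiths} and Fekete's lemma give $G_{\beta,n}(x)\leq G_\beta(x)\leq\sfe^{-\rho(x)}$. Letting $\beta\uparrow\betasat(1)$ and then $n\to\infty$, we get $g\leq1$.

Now apply Corollary~\ref{cor:laplace} with $t=\rho(1)$. The points $x\leq0$ contribute a bounded amount, so $\sum_{x=1}^ng(x)\geq cn-C$. Also $g(1)>0$, by~\eqref{eq:griffiths} and since $J_mJ_{m+1}>0$ for large $m$. Thus there is $\delta\in(0,1)$ with $\sum_{x=1}^ng(x)\geq2\delta n$ for all $n\geq1$. As $g\leq1$, the set $A=\{x\geq1:g(x)\geq\delta\}$ satisfies
\[
|A\cap[1,n]|\geq\delta n\qquad\text{for all }n\geq1.
\]
Schnirelmann's theorem~\cite[Chapter~7]{Nathanson} says that, for any set $A$ with this property, there is $h$ such that every positive integer is a sum of at most $h$ elements of $A$. Since $g(x+y)\geq g(x)g(y)$ for $x,y\geq0$, we conclude that $g\geq\delta^h$.
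\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $x\notin\Lambda_n$ and $1\leq k\leq n$. Inequality~\eqref{eq:SL} with $S=\Lambda_k$ and $V\uparrow\Zd$, together with $G_{\beta,k}\leq G_{\beta,n}$, gives
\[
G_\beta(x)\leq\sum_{u,v}\one_{\{\norm{u}_\infty\leq k<\norm{v}_\infty\}}\,G_{\beta,n}(u)\,\beta J_{v-u}\,G_\beta(x-v).
\]
For fixed $u$ and $v$, the indicator is nonzero for at most $\min(n,\norm{v-u}_\infty)$ values of $k$. Averaging over $k$, we obtain on all of $\Zd$
\[
G_\beta\leq\one_{\Lambda_n}+b*G_\beta,\qquad\text{where }b=\beta\,G_{\beta,n}*J^{(n)}.
\]
The function $b$ is even, and its Laplace transform is $r=\beta\,\bbJ_n(t)\,\bbG_{\beta,n}(t)<1$. Hence $b^{*m}*G_\beta\leq r^m\to0$, and iteration gives $G_\beta\leq\sum_{m\geq0}b^{*m}*\one_{\Lambda_n}$. Therefore $\bbG_\beta(t)\leq(1-r)^{-1}\sum_{x\in\Lambda_n}\sfe^{t\cdot x}$.
\end{proof}

\section{Saturation at low temperatures from two copies}\label{sec:low}

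Let $d\geq2$. When $J_*>0$, we set
\[
\varepsilon=\frac{2\kappa}{\cosh^2(\beta J_*)},\qquad\lambda(\beta)=\Bigl(\frac1{J_*}+2\beta\Bigr)\varepsilon .
\]
Both tend to $0$ as $\beta\to\infty$.

\begin{lemma}\label{lem:compare}
For every $\beta>0$ there is $c>0$ such that $\trn_\beta\geq cJ_x$ for all $x$. If $J_*>0$ and $\varepsilon\leq1$, then for all $x$,
\[
\trn_\beta\leq2\varepsilon\,W_{\lambda(\beta)}(x).
\]
\end{lemma}

The lower bound goes back to~\cite{IS}. The upper bound is an explicit form of~\cite[Lemma~5.2]{AK}. Again we start with the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Choose $\beta_0$ so that $\varepsilon\leq1$ and $\lambda(\beta)\bbJ(t)\leq1/2$ for $\beta>\beta_0$. Then the Laplace transform of $W_{\lambda(\beta)}$ at $t$ is at most $2$, and Lemma~\ref{lem:compare} gives
\[
cJ_x\leq\trn_\beta\leq4\sfe^{-t\cdot x}.
\]
Since $t\cdot s=\rho(s)$, this proves~(1). For~(2), increase $\beta_0$ so that $\lambda(\beta)$ is also below the value of $\lambda$ in~\eqref{eq:H}.
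\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
Fix a box $\Lambda$ containing $0$ and $x$. Our bounds will not depend on $\Lambda$, so they pass to the limit. Under $\bbP$, let $\sigma$ and $\sigma'$ be independent samples of $\langle\cdot\rangle^+_{\Lambda,\beta}$, and let
\[
D=\{u:\sigma_u\neq\sigma'_u\}\subset\Lambda .
\]
Write $\partial D$ for the set of edges with exactly one endpoint in $D$. We will use twice that
\begin{equation}\label{eq:cancel}
\sigma_u\sigma_v+\sigma'_u\sigma'_v=
\begin{cases}0&\text{if }\{u,v\}\in\partial D,\\2\sigma_u\sigma_v&\text{otherwise.}\end{cases}
\end{equation}

\smallskip\noindent\emph{Step 1: conditioning on $D$.}
By~\eqref{eq:cancel}, given $D$, the restriction of $\sigma$ to $D$ is the free Ising model on $D$ at inverse temperature $2\beta$. Hence
\begin{equation}\label{eq:dup}
\trn^+_{\Lambda,\beta}=\tfrac12\bbE\bigl[(\sigma_0-\sigma'_0)(\sigma_x-\sigma'_x)\bigr]
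=2\,\bbE\bigl[\one_{\{0,x\in D\}}\langle\sigma_0\sigma_x\rangle_{D,2\beta}\bigr].
\end{equation}
Given all the other spins, a spin in $\Lambda$ takes either value with probability at least $p=(1+\sfe^{2\beta\bar J})^{-1}$. So $\bbP(B\subset D)\geq p^{|B|}$ for $B\subset\Lambda$. The lower bound now follows from~\eqref{eq:dup} and~\eqref{eq:griffiths}.

\smallskip\noindent\emph{Step 2: jumps between components.}
Let $V$ be finite, let $u,x\in V$, and let $A$ be the component of $u$ in $V$. If $x\in A$, we bound $\langle\sigma_u\sigma_x\rangle_{V,2\beta}$ by $1$. Otherwise we apply~\eqref{eq:SL} with $S=V\setminus A$, $y=x$ and $z=u$, and bound its last factor by $1$:
\[
\langle\sigma_u\sigma_x\rangle_{V,2\beta}\leq\sum_{v\in A}\sum_{u'\in V\setminus A}2\beta J_{v,u'}\langle\sigma_{u'}\sigma_x\rangle_{V\setminus A,2\beta}.
\]
We iterate this from $V=D$ and $u=0$, removing one component each time. Call $\pi=(u_0,v_0,\dots,u_k,v_k)$ a \emph{chain} if $k\geq0$, $u_0=0$ and $v_k=x$. Let $E_\pi$ be the event that $D$ has pairwise distinct components $A_0,\dots,A_k$ with $u_i,v_i\in A_i$ for each $i$. The iteration and~\eqref{eq:dup} give
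\begin{equation}\label{eq:chain}
\trn^+_{\Lambda,\beta}\leq2\sum_{\pi}\bbP(E_\pi)\prod_{i=1}^k2\beta J_{v_{i-1},u_i}.
\end{equation}

\smallskip\noindent\emph{Step 3: the Peierls bound.}
Let $F$ be a finite set of short edges, and put $X(\sigma)=\beta\sum_{\{u,v\}\in F}J_{u,v}\sigma_u\sigma_v$. Let $\langle\cdot\rangle^F$ be the measure $\langle\cdot\rangle^+_{\Lambda,\beta}$ with the couplings on $F$ set to zero. If $F\subset\partial D$, then $X(\sigma)+X(\sigma')=0$ by~\eqref{eq:cancel}. Thus
\[
\bbP(F\subset\partial D)\leq\bbE\bigl[\sfe^{-X(\sigma)-X(\sigma')}\bigr]
=\bigl(\langle\sfe^{X}\rangle^F\bigr)^{-2}\leq\cosh(\beta J_*)^{-2|F|}.
\]
For the last inequality, expand $\sfe^X=\prod_{\{u,v\}\in F}(\cosh(\beta J_{u,v})+\sigma_u\sigma_v\sinh(\beta J_{u,v}))$ and keep only the constant term, the others having nonnegative expectation.

An edge of the contour of a component of $D$ joins that component to $\Zd\setminus D$. So, on $E_\pi$, the contours of $A_0,\dots,A_k$ are pairwise disjoint subsets of $\partial D$, and the $i$-th one surrounds $u_i$ and $v_i$. We take $F$ to be their union and sum over all possible contours. With~\eqref{eq:size}, this gives
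\begin{equation}\label{eq:peierls}
\bbP(E_\pi)\leq\prod_{i=0}^k\ \sum_{\ell\geq1+\norm{v_i-u_i}_1}(\varepsilon/2)^\ell\leq\prod_{i=0}^k\varepsilon^{1+\norm{v_i-u_i}_1}.
\end{equation}

\smallskip\noindent\emph{Step 4: summation.}
Put $\mu=\varepsilon/J_*$. Keeping one shortest nearest-neighbour path from $0$ to $y$, we see that $\varepsilon^{\norm{y}_1}\leq W_\mu(y)$. By~\eqref{eq:chain} and~\eqref{eq:peierls},
\[
\trn^+_{\Lambda,\beta}\leq2\varepsilon\sum_{k\geq0}\bigl(W_\mu*(2\beta\varepsilon J*W_\mu)^{*k}\bigr)(x)=2\varepsilon\,W_{\mu+2\beta\varepsilon}(x).
\]
The equality holds because the coefficient of $J^{*m}$ in the sum is $\sum_k\binom mk(2\beta\varepsilon)^k\mu^{m-k}$. As $\mu+2\beta\varepsilon=\lambda(\beta)$, the lemma is proved.
\end{proof}

It remains to discuss~\eqref{eq:H}. In part~(a), the hypothesis on $f$ and the idea of singling out the longest step follow~\cite{AIOV}.

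\begin{proof}[Proof of Proposition~\ref{prop:H}]
(a) For $f(a)=a^{-\alpha}$, take $\theta=1$ and $K=2^\alpha$; then $\Xi=\bbJ(t)$. For $f(a)=\sfe^{-\tilde ca^\eta}$, take $\theta=1-\eta$ and $K=1$, since $(a+b)^\eta\leq a^\eta+\eta b^\eta$ for $a\geq b$.

In the general case, let $y_1,\dots,y_k$ be nonzero steps with sum $x\neq0$, and let $y_m$ maximise $\rho$ among them. Starting from $a=\rho(y_m)$, apply the hypothesis to the other steps one at a time. Using $\sum_i\rho(y_i)\geq\rho(x)$ and $t\cdot y_m\leq\rho(y_m)$, we get
\[
\sfe^{t\cdot x}\prod_{i=1}^kJ_{y_i}\leq K^{k-1}\psi(x)\prod_{i\neq m}\psi(y_i)^\theta\sfe^{t\cdot y_i-\rho(y_i)}.
\]
Summing over $m$ and the other steps gives $\sfe^{t\cdot x}J^{*k}(x)\leq k(K\Xi)^{k-1}\psi(x)$. Since $\rho(x)-t\cdot x$ stays bounded for $x=ns$, property~\eqref{eq:H} holds for any $\lambda<1/(K\Xi)$.

\smallskip
(b) By the high-temperature expansion, $\langle\sigma_0\sigma_x\rangle_{D,2\beta}=Z_D(\{0,x\})/Z_D(\varnothing)$ for $x\neq0$. Here $Z_D(B)$ is the sum of $\prod_e\tanh(2\beta J_e)$ over the sets of edges in $D$ whose set of odd-degree vertices is $B$. In the numerator, keep only the sets formed by a self-avoiding path $\gamma$ from $0$ to $x$, with $|\gamma|$ steps, and an even subgraph of $D\setminus\gamma$. The ratio $Z_D(\varnothing)/Z_{D\setminus\gamma}(\varnothing)$ is an average of $\prod(1+\tanh(2\beta J_{u,v})\sigma_u\sigma_v)$, the product being over the edges in $D$ that meet $\gamma$. It is therefore at most $\sfe^{2\beta\bar J(|\gamma|+1)}$. With~\eqref{eq:dup} and $\bbP(\gamma\subset D)\geq p^{|\gamma|+1}$, we obtain $c,\lambda_0>0$ such that
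\[
\trn_\beta\geq c\sum_\gamma\prod_{e\in\gamma}\lambda_0J_e .
\]
On the other hand, every walk is a self-avoiding path with a closed walk attached at each vertex, and $W_\lambda(0)\leq2$ when $\lambda\bar J\leq1/2$. For such $\lambda$ we get $W_\lambda(x)\leq2\sum_\gamma\prod_{e\in\gamma}2\lambda J_e$. Hence $W_\lambda(x)\leq C\trn_\beta$ for small $\lambda$, which proves~(b).

\smallskip
(c) Let $\rho$ be the Euclidean norm and $s=e_1$. For $x\neq0$, let $\psi(x)=\rho(x)^{-d-1}$ if $\norm{x}_1$ is odd and $\psi(x)=\rho(x)^{-d-2}$ otherwise. For every $\lambda>0$ and every even $n\geq2$,
\[
W_\lambda(ne_1)\geq\lambda^2J_{e_1}J_{(n-1)e_1}\geq\lambda^2n\,J_{ne_1}.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:power}
The proof of Lemma~\ref{lem:compare} does not use the exponential decay of $J$, only its summability. Take $J_x=\norm{x}^{-\alpha}$ with $\alpha>d\geq2$. A walk reaching $x\neq0$ in $k$ steps has a step of length at least $\norm{x}/k$, so $J^{*k}(x)\leq k^{1+\alpha}\bar J^{k-1}J_x$. Thus $cJ_x\leq\trn_\beta\leq CJ_x$ for all $x\neq0$, as soon as $\varepsilon\leq1$ and $\lambda(\beta)\bar J<1$. This recovers the two-point estimate of~\cite{ABMRW}, though not the convergence of their cluster expansion.
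\end{remark}

\begin{thebibliography}{99}

\bibitem{ABMRW} L.~Affonso, R.~Bissacot, J.~Maia, J.~F.~Rodrigues and K.~Welsch. Cluster expansion and decay of correlations for multidimensional long-range Ising models. arXiv:2508.15666.

\bibitem{AIOV} Y.~Aoun, D.~Ioffe, S.~Ott and Y.~Velenik. Non-analyticity of the correlation length in systems with exponentially decaying interactions. \emph{Comm. Math. Phys.}, 386:433--467, 2021.

\bibitem{AK} Y.~Aoun and K.~Khettabi. On the two-point function of the Ising model with infinite-range interactions. \emph{J. Stat. Phys.}, 190:168, 2023. arXiv:2302.13044.

\bibitem{AOV23} Y.~Aoun, S.~Ott and Y.~Velenik. On the two-point function of the Potts model in the saturation regime. \emph{Comm. Math. Phys.}, 399:1103--1138, 2023.

\bibitem{AOV24} Y.~Aoun, S.~Ott and Y.~Velenik. Ornstein--Zernike behavior for Ising models with infinite-range interactions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:167--207, 2024.

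\bibitem{BB} E.~Babson and I.~Benjamini. Cut sets and normed cohomology with applications to percolation. \emph{Proc. Amer. Math. Soc.}, 127:589--597, 1999.

\bibitem{BM} J.~van den Berg and C.~Maes. Disagreement percolation in the study of Markov fields. \emph{Ann. Probab.}, 22:749--763, 1994.

\bibitem{DCT} H.~Duminil-Copin and V.~Tassion. A new proof of the sharpness of the phase transition for Bernoulli percolation and the Ising model. \emph{Comm. Math. Phys.}, 343:725--745, 2016.

\bibitem{FV} S.~Friedli and Y.~Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.

\bibitem{GHM} H.-O.~Georgii, O.~H\"aggstr\"om and C.~Maes. The random geometry of equilibrium phases. In \emph{Phase Transitions and Critical Phenomena}, volume~18. Academic Press, 2001.

\bibitem{IS} D.~Iagolnitzer and B.~Souillard. Decay of correlations for slowly decreasing potentials. \emph{Phys. Rev. A}, 16:1700--1704, 1977.

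\bibitem{Lebowitz} J.~L.~Lebowitz. GHS and other inequalities. \emph{Comm. Math. Phys.}, 35:87--92, 1974.

\bibitem{LM} J.~L.~Lebowitz and A.~E.~Mazel. Improved Peierls argument for high-dimensional Ising models. \emph{J. Stat. Phys.}, 90:1051--1059, 1998.

\bibitem{Lieb} E.~H.~Lieb. A refinement of Simon's correlation inequality. \emph{Comm. Math. Phys.}, 77:127--135, 1980.

\bibitem{Nathanson} M.~B.~Nathanson. \emph{Additive Number Theory: The Classical Bases}. Springer, 1996.

\bibitem{Percus} J.~K.~Percus. Correlation inequalities for Ising spin lattices. \emph{Comm. Math. Phys.}, 40:283--308, 1975.

\bibitem{Simon} B.~Simon. Correlation inequalities and the decay of correlations in ferromagnets. \emph{Comm. Math. Phys.}, 77:111--126, 1980.

\end{thebibliography}

\end{document}
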